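# An elementary proof of the characterization of real R-matrix invariants of virtual links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Regts, Schrijver and Sevenster characterized the partition functions of real R-matrices by weak reflection positivity. Their proof uses the Hanlon–Wales theorem on Brauer algebras, the first fundamental theorem of invariant theory, and the Procesi–Schwarz theorem on orbit spaces. We give a short, self-contained proof that uses none of these. A determinant shows that the value of the circle is an integer. One Cauchy–Schwarz inequality, applied to high powers, then produces the real R-matrix.

## 1. The theorem

### Diagrams and partition functions

A (virtual link) *diagram* consists of finitely many *crossings*, each with four *ports*, a perfect matching of the ports by *edges*, and finitely many *circles* $O$. A circle counts as an edge without ends. The ports of a crossing are numbered $1,2,3,4$ in cyclic order, with $1,3$ the overcrossing pair. The numbering is thus defined up to the *half-turn* $(13)(24)$.

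Let $\mathcal G$ be the set of diagrams up to isomorphism. The formal real linear combinations of diagrams form an algebra $\mathbb R\mathcal G$, with disjoint union as product and the empty diagram as $1$. Functions $f:\mathcal G\to\mathbb R$ are extended linearly. We call $f$ *multiplicative* if $f(1)=1$ and $f(GH)=f(G)f(H)$ for all $G,H$.

For an integer $n\ge0$, let $\mathcal R_n$ be the space of tensors $R\in(\mathbb R^n)^{\otimes4}$ with $R_{abcd}=R_{cdab}$. The *partition function* of $R\in\mathcal R_n$ is
$$
f_R(G)=\sum_{\varphi:E(G)\to\{1,\dots,n\}}\ \prod_{v}R_{\varphi(v,1)\varphi(v,2)\varphi(v,3)\varphi(v,4)} .
$$
Here $v$ runs over the crossings of $G$, and $\varphi(v,j)$ is the colour of the edge at port $j$ of $v$. The tensor $R$ is an *R-matrix* if, for all values of the free indices,
$$
\sum_aR_{iaaj}=\delta_{ij},\tag{R1}
$$
$$
\sum_{a,b}R_{ijab}R_{alkb}=\delta_{ik}\delta_{jl},\tag{R2}
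$$
$$
\sum_{a,b,c}R_{iabh}R_{jkca}R_{bclm}=\sum_{a,b,c}R_{ijbc}R_{bkla}R_{camh}.\tag{R3}
$$

### Joins

To *join* two crossings $u$ and $v$, delete them and, for $j=1,\dots,4$, connect the edge end at port $j$ of $u$ to the edge end at port $j$ of $v$. Take the average of the results for the two numberings of $v$.

The *$k$-join* $G\vee_kH\in\mathbb R\mathcal G$ is a sum over all sequences $u_1,\dots,u_k$ of distinct crossings of $G$ and all sequences $v_1,\dots,v_k$ of distinct crossings of $H$. The summand is obtained from $GH$ by joining $u_i$ to $v_i$ for each $i$. We extend $\vee_k$ bilinearly.

A function $f$ is *weakly reflection positive* if, for every $k\ge0$, the symmetric bilinear form $f(\gamma\vee_k\gamma')$ on $\mathbb R\mathcal G$ is positive semidefinite.

### Statement

Write $[abcd]$ for a crossing with edges $a,b,c,d$ at ports $1,2,3,4$. A word of such symbols in which each letter occurs twice describes a diagram. Put
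$$
\begin{aligned}
A_1&=[iaaj][ibbj], & B_1&=[iaai],\\
A_2&=[ijab][alkb][ijcd][clkd], & B_2&=[ijab][ajib],\\
A_3&=W\,[ipqh][jkrp][qrlm], & B_3&=W\,[ijqr][qklp][rpmh],
\end{aligned}
$$
where $W$ stands for the word $[iabh][jkca][bclm]$.

**Theorem** (Regts, Schrijver and Sevenster [5]). *Let $f:\mathcal G\to\mathbb R$.*

**(a)** *We have $f=f_R$ for some $n\ge 0$ and $R\in\mathcal R_n$ if and only if $f$ is multiplicative and weakly reflection positive and $f(O)\ge0$.*

**(b)** *We have $f=f_R$ for some R-matrix $R$ if and only if $f$ satisfies the conditions in (a) and*
$$
f(A_1)+f(O)=2f(B_1),\qquad f(A_2)+f(O)^2=2f(B_2),\qquad f(A_3)=f(B_3).\tag{1}
$$

Part (b) is the main theorem of [5], and (a) is the substance of its proof. In [5] the three conditions are given by drawings, and are identified at the end of §4 with the vanishing of the squared errors in (R1)–(R3). In (1) we have written them in letters by expanding those squares.

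### Previous work

Szegedy [9] characterized the partition functions of real edge-colouring models by reflection positivity, using invariant theory and real algebraic geometry. Schrijver [7] sharpened that theorem and related the gluing of graphs to differentiation. In [8] he treated virtual link diagrams, with the number $n$ of colours prescribed and under additional linear conditions on $f$.

The Theorem was proved in [5] by the method of [4]; see also the thesis [10]. This is the only proof known to me. It has three stages.

1. The integrality of $f(O)$ is derived from the eigenvalue formula of Hanlon and Wales [2]. A sign analysis of Young symmetrizers is needed to show that a certain eigenvector survives symmetrization.
2. The first fundamental theorem for the orthogonal group and the Nullstellensatz give a complex tensor $R$.
3. The Procesi–Schwarz theorem [3] shows that $R$ can be taken real.

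### What is new

The new contribution is the proof. Stage 1 is replaced by counting the roots of one polynomial (Lemma 2). Stages 2 and 3 are replaced together by an estimate for $f$ (Lemmas 3 and 4) and a compactness argument. No representation theory, invariant theory or algebraic geometry is used.

The saving comes from making fuller use of the hypothesis. The Procesi–Schwarz step in [5] uses positivity only for $1$-joins. The Theorem assumes it for all $k$-joins, and letting $k\to\infty$ makes the existence of a real solution elementary.

Several ingredients are known, and we prove them here. Lemma 1 and identity (4) are versions of Lemmas 3 and 1 of [4]. The idea of forcing integrality by antisymmetrizing appears in [9]. The quantity in (3) is, up to scale, the squared Bombieri norm [1], and its relation to the complex sphere is classical [6, §1.4]. Taking powers to remove a polynomial factor is the usual tensor power trick.

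## 2. Joins are derivatives

Fix $n$ and an orthonormal basis $E^1,\dots,E^N$ of $\mathcal R_n$. For $\gamma\in\mathbb R\mathcal G$ define the real polynomial
$$
p_\gamma(x_1,\dots,x_N)=f_{x_1E^1+\dots+x_NE^N}(\gamma).
$$
The map $\gamma\mapsto p_\gamma$ is an algebra homomorphism, and $p_O=n$. Grade $\mathbb R\mathcal G$ by the number of crossings. If $\gamma$ is homogeneous of degree $k$, then so is $p_\gamma$.

**Lemma 1.** *For all $\gamma,\gamma'\in\mathbb R\mathcal G$ and $k\ge0$,*
$$
p_{\gamma\vee_k\gamma'}=\sum_{s_1,\dots,s_k=1}^N(\partial_{s_1}\cdots\partial_{s_k}p_\gamma)(\partial_{s_1}\cdots\partial_{s_k}p_{\gamma'}).\tag{2}
$$

*Proof.* We may assume that $\gamma$ and $\gamma'$ are diagrams $G$ and $H$. By the product rule, $\partial_{s_1}\cdots\partial_{s_k}p_G$ is a sum over sequences $u_1,\dots,u_k$ of distinct crossings of $G$. The summand is the partition function with $E^{s_i}$ in place of $R$ at $u_i$. The same holds for $H$, with crossings $v_1,\dots,v_k$.

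Multiply the two expressions and sum over the $s_i$. If $u_i$ has colours $a,b,c,d$ and $v_i$ has colours $a',b',c',d'$, this pair contributes the factor
$$
\sum_sE^s_{abcd}E^s_{a'b'c'd'}=\tfrac12\big(\delta_{aa'}\delta_{bb'}\delta_{cc'}\delta_{dd'}+\delta_{ac'}\delta_{bd'}\delta_{ca'}\delta_{db'}\big).
$$
The equality holds because both sides are the matrix of the orthogonal projection onto $\mathcal R_n$. The right side is exactly the rule for joining $u_i$ to $v_i$. ∎

This proves necessity in (a). Indeed, $f_R$ is multiplicative, $f_R(O)=n\geq 0$, and $f_R(\gamma\vee_k\gamma)$ is a sum of squares by (2).

If $\gamma$ is homogeneous of degree $k$, then $\gamma\vee_k\gamma$ has no crossings. So $\gamma\vee_k\gamma=P_\gamma(O)$ for a polynomial $P_\gamma\in\mathbb R[t]$ that does not depend on $n$. Write $p_\gamma=\sum_{|\alpha|=k}c_\alpha x^\alpha$ in multi-index notation. The derivative $\partial^\alpha p_\gamma=\alpha!\,c_\alpha$ occurs for $k!/\alpha!$ sequences $s_1,\dots,s_k$, so (2) gives
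$$
P_\gamma(n)=k!\sum_{|\alpha|=k}\alpha!\,c_\alpha^2.\tag{3}
$$

**In Sections 3–5, $f$ is multiplicative and weakly reflection positive, and $f(O)\ge0$.**

## 3. The value of the circle

**Lemma 2.** *The number $f(O)$ is an integer.*

*Proof.* Let $k\ge2$. For a permutation $\pi\in S_k$, let $G_\pi$ be the diagram with crossings $1,\dots,k$ and the following edges: for each $i$, a loop between ports $2$ and $4$ of crossing $i$, and an edge from port $3$ of $i$ to port $1$ of $\pi(i)$. Put
$$
\Delta=\sum_{\pi\in S_k}\operatorname{sgn}(\pi)\,G_\pi .
$$

In each term of $G_\pi\vee_kG_{\pi'}$, the loops at the even ports pair up into $k$ circles. The other $2k$ edges form between $1$ and $k$ circles, since each circle alternates between edges of $G_\pi$ and of $G_{\pi'}$. Hence $P_\Delta(t)$ has degree at most $2k$ and is divisible by $t^{k+1}$.

For $R\in\mathcal R_n$ put $T_{ac}=\sum_bR_{abcb}$. Summing over the colour $a_i$ at port $1$ of crossing $i$ gives
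$$
f_R(\Delta)=\sum_{a_1,\dots,a_k=1}^n\det\big(T_{a_ia_j}\big)_{i,j=1}^k .
$$
If $n<k$, every determinant has two equal rows, so $P_\Delta(n)=0$ by (3). If $n=k$, the sum is $k!\det T$. This is nonzero for $R_{abcd}=\delta_{ac}\delta_{bd}$, so $P_\Delta(k)>0$ by (3). We have found all the roots:
$$
P_\Delta(t)=c\,t^{k+1}(t-1)(t-2)\cdots(t-k+1),\qquad c>0 .
$$

If $f(O)$ is not an integer, choose $k\geq 2$ with $k-2<f(O)<k-1$. Then $f(\Delta\vee_k\Delta)=P_\Delta(f(O))<0$, a contradiction. ∎

## 4. The Cauchy–Schwarz estimate

From now on $n=f(O)$. Let $\beta=[abcd][abcd]$ be the diagram with two crossings in which equally numbered ports are connected. Then $f_R(\beta)=\|R\|^2$, so $p_\beta=x_1^2+\dots+x_N^2$. Put $\rho=f(\beta)$.

**Lemma 3.** *We have $\rho\ge0$. If $\gamma$ is homogeneous of degree $k$, then*
$$
k!^2f(\gamma)^2\le\rho^k\,f(\gamma\vee_k\gamma).
$$

*Proof.* Put $\eta=(\beta-\rho)^k$, and write $(d)_k=d(d-1)\cdots(d-k+1)$. We claim that every diagram $G$ with $d$ crossings satisfies
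$$
f(G\vee_k\eta)=2^kk!\,(d)_k\,f(G).\tag{4}
$$

Take labelled copies $\beta_1,\dots,\beta_k$ of $\beta$ and expand
$$
\eta=\sum_{I\subseteq\{1,\dots,k\}}(-\rho)^{k-|I|}\prod_{i\in I}\beta_i .
$$
Fix distinct crossings $u_1,\dots,u_k$ of $G$ and distinct crossings $v_1,\dots,v_k$ of $\beta_1\cdots\beta_k$. Let $J$ be the set of $i$ for which $\beta_i$ contains some $v_j$. This choice of crossings occurs in term $I$ of $G\vee_k\eta$ exactly when $I\supseteq J$. Each untouched copy $\beta_i$, with $i\in I\setminus J$, multiplies the value of $f$ by $\rho$. So the total contribution of the choice carries the factor
$$
\sum_{I\supseteq J}(-\rho)^{k-|I|}\rho^{|I|-|J|}=(\rho-\rho)^{k-|J|},
$$
which is $1$ if $|J|=k$ and $0$ otherwise.

There remain $(d)_k$ choices for the $u_i$, and $2^kk!$ choices for the $v_i$, one in each copy of $\beta$. Joining a crossing $u$ to one crossing of $\beta$ just replaces $u$ by the other crossing of $\beta$. Each remaining choice therefore gives back $G$. This proves (4).

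By (4), $f(\gamma\vee_k\eta)=2^kk!^2f(\gamma)$. Applying (4) to the diagrams $\beta^i$ gives
$$
f(\eta\vee_k\eta)=2^kk!\,\rho^k\sum_{i=0}^k\binom ki(-1)^{k-i}(2i)_k=(2^kk!)^2\rho^k,
$$
because the sum is the $k$-th derivative of $(t^2-1)^k$ at $t=1$. The case $k=1$ shows that $\rho\ge0$. The stated inequality is now the Cauchy–Schwarz inequality
$$
f(\gamma\vee_k\eta)^2\le f(\eta\vee_k\eta)\,f(\gamma\vee_k\gamma),
$$
divided by $(2^kk!)^2$. ∎

This settles (a) when $n=0$. If $G$ has $k\ge1$ crossings, every term of $G\vee_kG$ contains a circle, so Lemma 3 gives $f(G)=0$. Thus $f$ vanishes on all nonempty diagrams, and $f=f_R$ for the unique $R\in\mathcal R_0$.

Assume now that $n\ge1$, so that $N\ge1$. Consider the complex sphere
$$
\Sigma=\{z\in\mathbb C^N:|z_1|^2+\dots+|z_N|^2=\rho\},
$$
which is a single point if $\rho=0$.

**Lemma 4.** *If $\gamma\in\mathbb R\mathcal G$ has degree at most $d$, then*
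$$
f(\gamma)^2\le\binom{N+d}{N}\max_{z\in\Sigma}|p_\gamma(z)|^2 .
$$

*Proof.* Let $\mathbb E$ denote the uniform average over $\Sigma$. Distinct monomials are orthogonal for the inner product $\mathbb E(p\bar q)$, and
$$
\binom{N+k-1}{k}\,\mathbb E|z^\alpha|^2=\rho^k\,\frac{\alpha!}{k!}\qquad(|\alpha|=k).\tag{5}
$$
These standard facts follow by writing $\pi^{-N}\int_{\mathbb C^N}z^\alpha\bar z^{\alpha'}e^{-\|z\|^2}=\alpha!\,\delta_{\alpha\alpha'}$ in polar coordinates. For $\alpha=\alpha'$, the radial factor is $N(N+1)\cdots(N+k-1)$.

Write $\gamma=\gamma_0+\dots+\gamma_d$ with $\gamma_k$ homogeneous of degree $k$, and write $p_\gamma=\sum_\alpha c_\alpha x^\alpha$. Since $f(O)=n$, we have $f(\gamma_k\vee_k\gamma_k)=P_{\gamma_k}(n)$. So Lemma 3, (3) and (5) give
$$
f(\gamma_k)^2\le\rho^k\sum_{|\alpha|=k}\frac{\alpha!}{k!}\,c_\alpha^2=\binom{N+k-1}{k}\,\mathbb E|p_{\gamma_k}|^2 .
$$
Take square roots and sum over $k$. By Cauchy–Schwarz and orthogonality,
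$$
f(\gamma)^2\le\sum_{k=0}^d\binom{N+k-1}{k}\cdot\sum_{k=0}^d\mathbb E|p_{\gamma_k}|^2=\binom{N+d}{N}\,\mathbb E|p_\gamma|^2 .
$$
The average is at most the maximum. ∎

## 5. Sufficiency in (a)

We need a point $x\in\mathbb R^N$ with $p_G(x)=f(G)$ for all diagrams $G$. Then $R=\sum_sx_sE^s$ satisfies $f_R=f$.

Suppose there is no such point. The open sets $\{x:p_G(x)\ne f(G)\}$ then cover the compact set $\Sigma\cap\mathbb R^N$. Take a finite subcover, given by $G_1,\dots,G_r$, and put
$$
\sigma=\sum_{i=1}^r\big(G_i-f(G_i)\big)^2 .
$$
Then $f(\sigma)=0$, and $p_\sigma>0$ at every real point of $\Sigma$.

The element $\rho-\beta$ takes care of the nonreal points. We have $f(\rho-\beta)=0$, and for $z\in\Sigma$,
$$
\operatorname{Re}p_{\rho-\beta}(z)=\sum_s\big(|z_s|^2-\operatorname{Re}(z_s^2)\big)=2\|\operatorname{Im}z\|^2\ge0 .
$$
The compact set $\{z\in\Sigma:\operatorname{Re}p_\sigma(z)\le0\}$ contains no real point, so $\|\operatorname{Im}z\|$ is bounded away from zero on it. Hence, for a large constant $C>0$, the element $\tau=\sigma+C(\rho-\beta)$ satisfies
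$$
f(\tau)=0\qquad\text{and}\qquad\operatorname{Re}p_\tau>0\ \text{ on all of }\Sigma .
$$

Put $\gamma=1-\varepsilon\tau$. Then $f(\gamma)=1$ and $|p_\gamma|^2=1-2\varepsilon\operatorname{Re}p_\tau+\varepsilon^2|p_\tau|^2$. By compactness we can choose $\varepsilon>0$ so small that $\theta=\max_\Sigma|p_\gamma|^2<1$.

Let $d$ be the degree of $\gamma$. Lemma 4, applied to $\gamma^m$, gives
$$
1=f(\gamma^m)^2\le\binom{N+md}{N}\,\theta^m\qquad\text{for all }m\ge1 .
$$
The binomial coefficient is a polynomial in $m$, so the right side tends to $0$. This contradiction proves (a). ∎

## 6. Proof of (b)

By (a), it suffices to show that a tensor $R\in\mathcal R_n$ is an R-matrix if and only if $f_R$ satisfies (1).

For each of (R1)–(R3), square the difference of the two sides and sum over the free indices. By the definition of $f_R$, the three results are
$$
f_R(A_1)-2f_R(B_1)+n,\qquad f_R(A_2)-2f_R(B_2)+n^2,\qquad 2f_R(A_3)-2f_R(B_3).
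$$
For the third, denote the left side of (R3) by $L_{ijklmh}$. By the symmetry $R_{abcd}=R_{cdab}$, the right side equals $L_{lmhijk}$. So the two sides have the same sum of squares, namely $f_R(A_3)$.

Since $R$ is real, these three sums of squares vanish exactly when (R1)–(R3) hold. Since $n=f_R(O)$, their vanishing is condition (1). This completes the proof of the Theorem. ∎

## 7. A remark on negative circle values

The integrality lemma of [5] also says that if $f$ is multiplicative and weakly reflection positive and $f(O)<0$, then $f(O)$ is an even integer. The Theorem does not need this, but the loops used in Lemma 2 give it quickly.

Take $k$ crossings, each with a loop between ports $2$ and $4$. Let $\omega$ be the sum of the diagrams obtained from all perfect matchings $M$ of the $2k$ odd ports. Write $c(M,M')$ for the number of cycles in the union of two such matchings. For fixed $M$,
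$$
\sum_{M'}t^{c(M,M')}=t(t+2)\cdots(t+2k-2).
$$
This follows by induction on $k$. The edge of $M'$ at a given port either closes an edge of $M$ into a cycle or, in $2k-2$ ways, merges two edges of $M$ into one.

As before, the loops contribute $k$ further circles. So $P_\omega(t)$ is a positive multiple of $t^k\cdot t(t+2)\cdots(t+2k-2)$. If $k\ge2$ and $-(2k-2)<t<-(2k-4)$, exactly $2k-1$ of these linear factors are negative and the other is positive, so $P_\omega(t)<0$. Since $P_\omega(f(O))\ge0$, this excludes every negative value of $f(O)$ that is not an even integer.
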